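\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\aniso}{\operatorname{aniso}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\title{Anisometry of maps: large balls and reversed curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least anisometry of a map from a ball of Ricci curvature at least
$\rho$ to a manifold of sectional curvature at most $\kappa<\rho$, with no
smallness or injectivity radius assumption. We then exchange the two curvature
bounds. For a disc of curvature $\kappa\le0$ mapped to a surface of curvature
$\rho\ge0$, the equidistant azimuthal map is optimal exactly up to an explicit
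radius; beyond it, corrugating the boundary does better.
\end{abstract}

\maketitle

\section{Introduction}

A spherical cap cannot be drawn on a plane without error, and Milnor
\cite{Milnor} proved that polar coordinates make this error as small as
possible. Kloeckner \cite{Kl} extended this theorem to maps from a ball in a
manifold of high curvature to a manifold of low curvature, in any dimension. His
result requires an upper bound on the radius of the ball. He also asked what
happens in the opposite direction, pointing out that the question was open
already for a flat disc mapped to a round sphere. In this article we remove the
bound on the radius, and we answer that question for discs.

Two neighbouring problems have been solved recently. Petrunin \cite{Pet} proved
Milnor's conjecture that caps are the hardest convex spherical regions of given
area to flatten. Proofs of the Cartan--Hadamard conjecture, which enters the
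results of \cite{Kl} on volume-preserving and quasiconformal maps, have been given
in \cite{OAI,ADNR}. We shall deal with general maps, and use none of these works.

\subsection{Anisometry and azimuthal maps}

We follow the conventions of \cite{Kl}. The manifolds $M$ and $N$ are complete,
connected and of the same dimension $n\ge2$. We write $\Ric_M\ge\rho$ for
$\Ric_M\ge(n-1)\rho\,g_M$, and $K$ stands for sectional curvature. All maps
$\varphi$ are bi-Lipschitz. If $\sigma_1,\sigma_2$ are the best constants in
\[\sigma_1\,d(p,q)\le d(\varphi(p),\varphi(q))\le\sigma_2\,d(p,q),\]
where the distances are those of the ambient manifolds, the \emph{anisometry} of
$\varphi$ is
\[\aniso(\varphi)=|\log\sigma_1|+|\log\sigma_2|.\]

Let $X_\kappa$ be the simply connected space of constant curvature $\kappa$, and
$B_\kappa(\alpha)$ a closed ball of radius $\alpha$ in it. A map between two such
spaces is \emph{azimuthal} if it reads $(t,u)\mapsto(R(t),u)$ in polar
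coordinates, and \emph{equidistant} if moreover $R(t)=t$. Two maps defined on balls
are \emph{conjugate} if they differ by Riemannian isometries between the open balls
and between their images. We let $\sin_\kappa$ be the solution of $f''+\kappa f=0$
with $f(0)=0$, $f'(0)=1$, and put $\cos_\kappa=\sin_\kappa'$,
$\cot_\kappa=\cos_\kappa/\sin_\kappa$. When $\kappa\le0$ we read
$\pi/\sqrt\kappa$ as $+\infty$.

\subsection{Description of the results}

Our first result is the unrestricted form of the theorem on general maps in
\cite{Kl}.

\begin{theo}[From high to low curvature]\label{t:down}
Assume $\Ric_M\ge\rho$ and $K_N\le\kappa<\rho$, and let $0<\alpha<\pi/\sqrt\rho$.
Every map $\varphi:B_M(o,\alpha)\to N$ satisfies
\[\aniso(\varphi)\ge\begin{cases}
\log(1/\sigma_0)&\text{if }\kappa<0,\\[2pt]
\log(\sin_\kappa\alpha/\sin_\rho\alpha)&\text{if }\kappa=0,\text{ or if }\kappa>0
 \text{ and }\alpha<\frac{\pi}{\sqrt\rho+\sqrt\kappa},\\[2pt]
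\frac12\log(\rho/\kappa)&\text{if }\kappa>0\text{ and }
 \alpha\ge\frac{\pi}{\sqrt\rho+\sqrt\kappa},
\end{cases}\]
where $\sigma_0\in(0,1)$ is defined by $\sin_\kappa(\sigma_0\alpha)=\sin_\rho\alpha$.
In each case the right-hand side is the infimum of the anisometry of maps
$B_\rho(\alpha)\to X_\kappa$.

In the first two cases the infimum is attained by the azimuthal map with
$R(t)=\sigma_0t$, respectively $R(t)=t$. Any $\varphi$ achieving equality is then
conjugate to this map, up to a homothety when $\kappa=0$.
\end{theo}

\begin{rema*}
In \cite{Kl} the first two bounds are proved for $\alpha\le A_1(M,N)$, a constant
limited by the injectivity radii of both manifolds and, if $\kappa>0$, by the need
to keep the image within distance $\pi/(2\sqrt\kappa)$ of $\varphi(o)$. It is
observed there that the equidistant map can be improved on very large caps.
Theorem~\ref{t:down} gives the radius at which this starts and the optimal value
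after it. Only the radii $\alpha\ge\pi/\sqrt\rho$ are left out, and for these the
ball is all of $M$.
\end{rema*}

We now exchange source and target. Let $n=2$, $\kappa\le0\le\rho$, $\kappa\ne\rho$
and $0<\alpha<\pi/(2\sqrt\rho)$, and set
\[\sigma=\frac{\sin_\rho\alpha}{\sin_\kappa\alpha},\qquad
\Gamma=\frac{\cos_\kappa\alpha}{\cos_\rho\alpha}.\]
The equidistant map $B_\kappa(\alpha)\to X_\rho$ has $\sigma_1=\sigma$ and
$\sigma_2=1$. As a function of $\alpha$, the product $(\Gamma-\sigma)(\Gamma-1/\sigma)$
increases from $0$ to $+\infty$ (see Section~\ref{s:tool}). We define the
\emph{critical radius} $\alpha_*$ by
\begin{equation}\label{e:crit}
(\Gamma-\sigma)(\Gamma-1/\sigma)=4.
\end{equation}

\begin{theo}[From low to high curvature]\label{t:up}
Let $n=2$, $\kappa\le0\le\rho$, $\kappa\neq\rho$ and $0<\alpha<\pi/(2\sqrt\rho)$.
\begin{enumerate}
\item Assume $\alpha\le\alpha_*$. Let $N$ be simply connected with $K_N\le\kappa$,
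and let $M$ satisfy $K_M\ge\rho$ and $\inj(M)\ge2\alpha$. Then every map
$\varphi:B_N(o,\alpha)\to M$ satisfies
\[\aniso(\varphi)\ge\log\frac{\sin_\kappa\alpha}{\sin_\rho\alpha}.\]
In case of equality, $\varphi$ is conjugate to the equidistant map
$B_\kappa(\alpha)\to X_\rho$, up to a homothety when $\rho=0$.
\item Assume $\alpha>\alpha_*$. Then some smooth embedding
$\varphi:B_\kappa(\alpha)\to X_\rho$ has
$\aniso(\varphi)<\log(\sin_\kappa\alpha/\sin_\rho\alpha)$.
\end{enumerate}
\end{theo}

\begin{rema*}\begin{enumerate}
\item The hypotheses of the first part hold for $N=X_\kappa$ and $M=X_\rho$. For a
flat disc mapped to the unit sphere, $\alpha_*\approx1.237$ (about $70.9^\circ$).
For a disc of curvature $-1$ mapped to the plane, $\alpha_*\approx1.831$.
\item No azimuthal map beats the equidistant one: with $s=\max(\sigma_2,1)$ we have
$R(\alpha)\le s\alpha$, hence $\sin_\rho R(\alpha)\le s\sin_\rho\alpha$ and
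$\sigma_1\le s\sigma$. Rotational symmetry is therefore broken beyond $\alpha_*$.
The possibility of gaining by lengthening the boundary was raised in \cite{Kl}.
\item We do not find the value of the infimum for $\alpha>\alpha_*$. Nor do we treat
the reversed problem when $n\ge3$, or when $\kappa$ and $\rho$ are both positive or
both negative.
\end{enumerate}\end{rema*}

\subsubsection*{Organization of the paper}
Section~\ref{s:tool} collects the tools. Theorem~\ref{t:down} is proved in
Section~\ref{s:down}, and the two parts of Theorem~\ref{t:up} in
Sections~\ref{s:small} and~\ref{s:large}.

\section{Toolbox}\label{s:tool}

\subsection{Notations}

We have $\sin_\kappa(st)=s\sin_{\kappa s^2}(t)$. For $\kappa<\rho$, the ratio
$\sin_\kappa/\sin_\rho$ increases from $1$ on $(0,\pi/\sqrt\rho)$. The ratio
$\cot_\kappa/\cot_\rho$ increases from $1$ on $(0,\pi/(2\sqrt\rho))$, its
logarithmic derivative being $2/\sin_\rho(2t)-2/\sin_\kappa(2t)$. Since
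$\Gamma\sigma=\cot_\kappa\alpha/\cot_\rho\alpha$, both factors in \eqref{e:crit}
increase with $\alpha$.

Given a map $\varphi$, the numbers $s_1=\min(\sigma_1,1)$ and $s_2=\max(\sigma_2,1)$
are admissible bi-Lipschitz constants, and
\begin{equation}\label{e:s}
\aniso(\varphi)\ge\log(s_2/s_1).
\end{equation}

\subsection{Comparison and extension}

We use the following standard facts; see \cite{CE,GHL} for the first two.

\emph{Bishop.} Assume $\Ric\ge\rho$, and let $j(t,u)$ be the Jacobian of
$(t,u)\mapsto\exp_o(tu)$. Then $j(t,u)/\sin_\rho^{n-1}t$ is nonincreasing from $1$ as
long as the geodesic minimizes. If all geodesics from $o$ minimize up to time
$\alpha$ and this ratio stays equal to $1$, the open ball of radius $\alpha$ is
isometric to that of $X_\rho$.

\emph{Rauch.} Let $J$ be a normal Jacobi field with $J(0)=0$. If $K\le\kappa$, then
$|J|/\sin_\kappa$ is nondecreasing on $(0,\pi/\sqrt\kappa)$. If $K\ge\rho$, then
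$|J|/\sin_\rho$ is nonincreasing up to the first conjugate point.

\emph{Kirszbraun's theorem, in the form of Lang and Schroeder} \cite{LS}. A Lipschitz
map from a subset of a complete manifold with $K\ge0$ to a complete
$\mathrm{CAT}(0)$ space extends to the whole manifold with the same Lipschitz
constant.

\subsection{Lipschitz constants of azimuthal maps}

Large caps are not convex, so the next lemma needs a word of proof.

\begin{lemm}\label{l:az}
Let $\alpha<\pi/\sqrt\rho$, $\kappa s^2<\rho$ and
$L=\sin_\kappa(s\alpha)/\sin_\rho\alpha$. Assume $\kappa L^2\le\rho$ and
$s\alpha\le\pi/(2\sqrt\kappa)$. Then the azimuthal map $B_\rho(\alpha)\to X_\kappa$
with $R(t)=st$ has $\sigma_1=s$ and $\sigma_2=L$.
\end{lemm}

\begin{proof}
The singular values of its differential are $s$ and $\sin_\kappa(st)/\sin_\rho t$,
and the latter increases from $s$ to $L$. So $\sigma_1\le s$ and $\sigma_2\ge L$.
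Toponogov's hinge comparison between $X_\rho$ and $X_{\kappa s^2}$ gives
$\sigma_1\ge s$. If $\rho\le0$ the ball is convex, and $\sigma_2=L$. If $\rho>0$,
extend the map to the whole sphere by $\sin_\kappa R(t)=L\sin_\rho t$ and
$R\le\pi/(2\sqrt\kappa)$ for $t\ge\alpha$. There
$R'^2=L^2(1-\rho\sin_\rho^2t)/(1-\kappa L^2\sin_\rho^2t)\le L^2$, so the extension is
$L$-Lipschitz.
\end{proof}

\section{Maps from high to low curvature}\label{s:down}

The following inequality comes from the comparison of spheres used by Milnor and
Kloeckner. We carry it out in a tangent space of $N$, which is the usual way of
avoiding injectivity radii, and we let the image pass beyond the equator.

\begin{prop}\label{p:down}
Let $M,N,\alpha$ be as in Theorem~\ref{t:down}. Assume that
$\varphi:B_M(o,\alpha)\to N$ multiplies all distances by factors in $[s_1,s_2]$,
where $s_1>0$ and $\kappa s_2^2<\rho$. Then
\[s_2\sin_\rho\alpha\ge\sin_\kappa(s_1\alpha).\]
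If there is equality and $s_1<s_2$, then $\varphi$ is conjugate to the azimuthal map
with $R(t)=s_1t$.
\end{prop}

\begin{proof}
Note that $s_2\alpha<\pi/\sqrt\kappa$, and that
\begin{equation}\label{e:far}
\sin_\kappa(s_2\ell)>s_2\sin_\rho\ell\qquad(0<\ell\le\alpha).
\end{equation}
Let $o'=\varphi(o)$, and let $B^\circ$ be the open ball of radius $\alpha$ about $o$.
Its image is open, by invariance of domain. Let $W$ be the component of $0$ in
\[\{v\in T_{o'}N:\ |v|<\pi/\sqrt\kappa,\ \exp_{o'}v\in\varphi(B^\circ)\}.\]
Call $g'$ the pull-back to $W$ of the metric of $N$. Call $g$ the pull-back of the
metric, together with the smooth structure, of $M$ by the local homeomorphism
$p=\varphi^{-1}\circ\exp_{o'}$. The $g'$-length of a curve is between $s_1$ and $s_2$
times its $g$-length. Let $r$ be the $g$-distance to $0$. By Gauss' lemma
$|v|\le s_2r(v)$, and $r(v)\le|v|/s_1$ if $[0,v]\subset W$.

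A geodesic from $o$ of length less than $\alpha$ lifts to $W$, because the lift
cannot leave the compact set $\{|v|\le s_2\alpha\}$, on which $\exp_{o'}$ is a local
diffeomorphism. By the Hopf--Rinow argument at $0$, for $\ell<\alpha$ the set
$\{r\le\ell\}$ is compact and its points are joined to $0$ by minimizing
$g$-geodesics. For each unit vector $v$, the ray $t\mapsto tv$ therefore meets
$\Sigma_\ell=\{r=\ell\}$, at a first time $t_\ell(v)\in[s_1\ell,s_2\ell]$. By Rauch's
theorem, the radial projection to the unit sphere has local $g'$-Lipschitz constant
at most $1/\sin_\kappa t$ at the point $tv$. Writing $|\cdot|$ for
$(n-1)$-dimensional Hausdorff measure and using Bishop's inequality, we get
\begin{equation}\label{e:area}
\int_{S^{n-1}}\sin_\kappa^{n-1}t_\ell(v)\,\dd v\le|\Sigma_\ell|_{g'}
\le s_2^{n-1}|\Sigma_\ell|_g\le|S^{n-1}|\,(s_2\sin_\rho\ell)^{n-1}.
\end{equation}
On $[s_1\ell,s_2\ell]$ the function $\sin_\kappa$ is increasing or concave, so it is
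minimal at an endpoint. By \eqref{e:area} this minimum is at most $s_2\sin_\rho\ell$,
and \eqref{e:far} excludes the right endpoint. Hence
$\sin_\kappa(s_1\ell)\le s_2\sin_\rho\ell$, and we let $\ell\to\alpha$.

Assume now equality, with $s_1<s_2$. Then $\kappa s_1^2<\rho$, and by \eqref{e:far}
we have $\sin_\kappa t>\sin_\kappa(s_1\alpha)$ on $(s_1\alpha,s_2\alpha]$. So all
terms of \eqref{e:area} have the same limit as $\ell\to\alpha$, and
$t_\ell(v)\to s_1\alpha$ for almost every $v$. The first fact and Bishop's theorem
show that $(\{r<\alpha\},g)$ is an open ball of $X_\rho$. The second shows that
almost every ray, hence every ray, is a minimizing $g$-geodesic with $r(tv)=t/s_1$
for $t<s_1\alpha$. By connectedness, $\{r<\alpha\}=\{|v|<s_1\alpha\}$.

In the polar coordinates of $g$ and $g'$, the identity thus reads
$(t,u)\mapsto(s_1t,A(u))$ for a bijection $A$ of $S^{n-1}$. Comparing lengths on
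$\{r=t\}$ as $t\to\alpha$ shows that $A$ is $1$-Lipschitz, hence an isometry. The
same comparison shows that the ratio in Rauch's theorem does not increase, so $g'$
has constant curvature $\kappa$.

It remains to see that $p$ is injective on $\{r<\alpha\}$. The largest singular value
of $D\varphi$ at $p(t,u)$ is $\sin_\kappa(s_1t)/\sin_\rho t$, which is strictly
increasing in $t$. So $t$, and with it the gradient of $t$, depends only on the point
$p(t,u)$. Two geodesics from $o$ that meet in $B^\circ$ before time $\alpha$ thus do so
at the same time and with the same velocity, and they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:down}]
Take $s_1\le1\le s_2$ as in \eqref{e:s}. If $\kappa\le0$, the condition
$\kappa s_2^2<\rho$ is automatic. If $\kappa>0$ and it fails, then
$\aniso(\varphi)\ge\frac12\log(\rho/\kappa)$. This is enough, because
$\sin_\kappa\alpha/\sin_\rho\alpha<\sqrt{\rho/\kappa}$ exactly when
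$\alpha<\pi/(\sqrt\rho+\sqrt\kappa)$. Otherwise Proposition~\ref{p:down} gives
\[\frac{s_2}{s_1}\ge\max\Big(\frac1{s_1},\ \frac{\sin_\kappa(s_1\alpha)}{s_1\sin_\rho\alpha}\Big).\]
The second term is decreasing in $s_1$ if $\kappa>0$, constant if $\kappa=0$, and
increasing if $\kappa<0$. For $\kappa\ge0$ it is therefore at least
$\sin_\kappa\alpha/\sin_\rho\alpha$. For $\kappa<0$ the maximum is smallest at
$s_1=\sigma_0$. This proves the bounds.

In the first two cases, equality forces equality in Proposition~\ref{p:down}, with
$s_1=\sigma_0$ if $\kappa<0$ and $s_1=1$ if $\kappa>0$. This gives the rigidity
statement, and Lemma~\ref{l:az} shows that the bounds are attained.

In the third case, let $\lambda=\sqrt{\rho/\kappa}$ and $\varepsilon>0$. Choose an
azimuthal diffeomorphism of $X_\rho$ with $1/\lambda\le R'\le1+\varepsilon$, with
$R'=1/\lambda$ at some $t<\alpha$, and with $R(t)=t$ near both poles. We can take $R$
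so uniformly close to the identity that
$1/\lambda\le\sin_\rho R(t)/\sin_\rho t\le1+\varepsilon$. Composing with the homothety
$X_\rho\to X_\kappa$, we obtain a map of $B_\rho(\alpha)$ with $\sigma_1=1$ and
$\sigma_2\le\lambda(1+\varepsilon)$.
\end{proof}

\section{Maps from low to high curvature: small discs}\label{s:small}

In this section $n=2$ and $\alpha\le\alpha_*$. We shall prove the first part of
Theorem~\ref{t:up} in the following form.

\begin{prop}\label{p:up}
Let $N$ be simply connected with $K_N\le\kappa$, and let $K_M\ge\rho$. Assume that
$\varphi:B=B_N(o,\alpha)\to M$ multiplies all distances by factors in $[\sigma,1]$,
and that $\inj(\varphi(o))>\alpha$. Then $\varphi$ is conjugate to the equidistant map.
\end{prop}

The image lies in a disc of radius $\alpha$, and the difficulty is to exclude dents
in its boundary. We compare the polar angle of a point with that of its preimage.
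Their difference is periodic, but a dent will force it to increase over a full turn.

Let $\Lambda$ be the larger root of
\begin{equation}\label{e:L}
(\Lambda-\sigma)(\Lambda-1/\sigma)=4,\qquad\text{that is,}\qquad
\Lambda^2\sigma=\Lambda\sigma^2+\Lambda+3\sigma,
\end{equation}
and let $\mu=\Lambda\sigma$. The assumption $\alpha\le\alpha_*$ gives
$\Gamma\le\Lambda$.

\begin{lemm}\label{l:const}
We have $\sigma>9/16$, $3<\Lambda<4$ and $\Lambda\sigma^2>1$. In particular $\mu>1$,
$\mu(1-\sigma)<1$ and $\Lambda^2\sigma^3>1$.
\end{lemm}

\begin{proof}
We use $\sinh a/a\le(2+\cosh a)/3$, Huygens' inequality $b/\sin b\le(2+1/\cos b)/3$,
and $(2+p)(2+q)\le3(2+pq)$ for $p,q\ge1$. Together they show that $e=1/\sigma>1$
satisfies $e\le(2+\Gamma)/3$. Hence
$(3e-2-1/e)(2e-2)\le(\Gamma-\sigma)(\Gamma-e)\le4$, which forces $e<16/9$. In this
range, $(X-1/e)(X-e)$ is less than $4$ at $X=3$ and at $X=e^2$, and greater than $4$
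at $X=4$.
\end{proof}

\subsection{Reduction to two flat cones}

Let $o'=\varphi(o)$, $D=B_M(o',\alpha)$ and $\Omega=\varphi(B)\subset D$, so that
$\partial\Omega=\varphi(\partial B)$. By Kirszbraun's theorem, $\varphi^{-1}$ extends
to a $(1/\sigma)$-Lipschitz map $\psi:M\to B$. For $z\in D$, let $(s,\theta)$ be the
polar coordinates of $z$ and $(r,\vartheta)$ those of $\psi(z)$.

On $\Omega$ we have $r\ge s$. On $\partial\Omega$ we have $r=\alpha$ and
$s\ge\sigma\alpha$. A point of $D\setminus\Omega$ is within distance
$(1-\sigma)\alpha$ of $\partial\Omega$, so there $r\ge(2-1/\sigma)\alpha>0$. Thus
$\psi$ maps $D\setminus\{o'\}$ to $B\setminus\{o\}$. It is a homeomorphism near $o'$,
so for a suitable orientation $\theta-\vartheta$ is a real-valued function on
$D\setminus\{o'\}$.

Put $k=\cot_\rho\alpha\le1/\alpha$ and
\[u=1-k(\alpha-s),\quad x=\theta\cos_\rho\alpha,\qquad
y=1-\mu k(\alpha-r),\quad\xi=\vartheta\cos_\rho\alpha.\]
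We work on the universal cover of $D\setminus\{o'\}$, which is the strip
$1-k\alpha<u\le1$, $x\in\mathbb R$, and keep the name $\Omega$ for the preimage of
$\Omega$. The functions $y$ and $v=x-\xi$ are locally Lipschitz, and periodic in $x$
with period $T=2\pi\cos_\rho\alpha$.

Since $\sin_\rho$ is concave, $\sin_\kappa$ is convex and $\Gamma\le\Lambda$,
comparison with the tangent lines at $\alpha$ gives
\[k\sin_\rho s\le u\cos_\rho\alpha,\qquad k\sigma\sin_\kappa r\ge y\cos_\rho\alpha.\]
By Rauch's theorem and the Lipschitz bound on $\psi$, along any smooth curve we have
almost everywhere
\begin{equation}\label{e:short}
\Lambda^{-2}\dot y^2+y_+^2\dot\xi^2\le\dot u^2+u^2\dot x^2,
\end{equation}
where $y_+=\max(y,0)$. As $\kappa$ and $\rho$ are not both zero, this inequality is
strict where $u<1$, $0<y<1$ and $\dot x\dot\xi\ne0$. Moreover
\begin{equation}\label{e:obst}
1-\mu(1-u)\le y\le1\ \text{ on }\Omega,\qquad y=1\ \text{ on }\partial\Omega.
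\end{equation}
Let $O$ be the complement of the interior of $\Omega$. On $O$ we have
$1-u\le(1-\sigma)k\alpha$, and in particular $u\ge\sigma$.

\subsection{A calibration}

Let $\mathcal S=\{(u,y):\sigma\le u<1,\ 1-\mu(1-u)\le y\le1\}$. By
Lemma~\ref{l:const}, $y>0$ on $\mathcal S$. Put
\[h_0(u)=\sqrt{\frac{1-u^2}{\Lambda^2-1}},\qquad w(u)=2\arcsin\frac{h_0(u)}u
\qquad(\sigma\le u\le1).\]
The next lemma solves a Hamilton--Jacobi equation by the classical method of
characteristics. The characteristics are pairs of geodesics, one in each cone, with
the same Clairaut constant $C$. This is where the value $4$ in \eqref{e:L} is used.

\begin{lemm}\label{l:Pi}
There are smooth functions $\Pi$ and $\beta\in(0,\pi/2)$ on a neighbourhood of
$\mathcal S$ such that, with $C=u\cos\beta$:
\begin{enumerate}
\item $\Pi_u=-\tan\beta/u$ and $y^{-2}+\Lambda^2\Pi_y^2=C^{-2}$;
\item $\Pi(u,1)=\arcsin(h_0/u)-\Lambda^{-1}\arcsin(\Lambda h_0)$;
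\item $\Pi>0$ on $\mathcal S$, and $\Pi\to0$ as $u\to1$ in $\mathcal S$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $U=1-u^2$ and $Y=1-y^2$. Since $\mu>1$, we have $0\le Y<\mu U$ on $\mathcal S$.
We look for $h,t$ such that
\begin{equation}\label{e:ht}
U=\Lambda^2h^2-t^2,\qquad Y=\Lambda^2(t-h)(3h-t).
\end{equation}
Let $\tau=2\Lambda/(\Lambda-\sigma)$, so that $\tau<3<\Lambda$. Equation \eqref{e:L}
gives the identity
\[\mu(\Lambda^2h^2-t^2)-\Lambda^2(t-h)(3h-t)=\Lambda(\Lambda-\sigma)(\tau h-t)^2.\]
So define $\zeta>0$ by $\mu U-Y=\Lambda(\Lambda-\sigma)\zeta^2$. Let $h$ be the unique
positive root of $\Lambda^2h^2-(\tau h-\zeta)^2=U$, and let $t=\tau h-\zeta$. These
functions are smooth near $\mathcal S$ and solve \eqref{e:ht}. On $\mathcal S$ we have
$h\le t<\tau h$, because $Y\ge0$. In particular $h,t\to0$ as $u\to1$, and $t=h=h_0(u)$
when $y=1$.

We claim that $\Lambda h<1$ on $\mathcal S$. If not, by connectedness $\Lambda h=1$ at
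some point. There $u=t<2/(\Lambda-\sigma)$ and $y=|\Lambda u-2|\ge1-\mu+\mu u$.
If $y=2-\Lambda u$, we get $1+\mu\ge(\Lambda+\mu)u\ge\mu+\Lambda\sigma^2$, against
Lemma~\ref{l:const}. If $y=\Lambda u-2$, we get $(\Lambda-\mu)u\ge3-\mu$, hence
$2(\Lambda-\mu)>(3-\mu)(\Lambda-\sigma)=2\Lambda-6\sigma$ by \eqref{e:L}. This says
$\Lambda<3$, again a contradiction.

We may therefore set $C=\sqrt{1-\Lambda^2h^2}>0$, and \eqref{e:ht} becomes
\[u^2=C^2+t^2,\qquad y^2=C^2+\Lambda^2(t-2h)^2.\]
Define $\beta=\arctan(t/C)$ and
\[\Pi=\arctan\frac tC-\frac2\Lambda\arctan\frac{\Lambda h}C
-\frac1\Lambda\arctan\frac{\Lambda(t-2h)}C.\]
Whenever $q^2=C^2+p^2$ we have $\dd\arctan(p/C)=(\dd p-p\,\dd q/q)/C$. Applying this
to the three terms gives
\[\dd\Pi=-\frac t{Cu}\,\dd u+\frac{t-2h}{Cy}\,\dd y.\]
This proves (1), and (2) is the case $t=h$. Clearly $\Pi\to0$ as $u\to1$. On the edge
$y=1-\mu(1-u)$ we have $y\le u$, hence
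$\Lambda|t-2h|/y=\sqrt{1-C^2/y^2}\le t/u$. The derivative of $\Pi$ along this edge
is thus $\Pi_u+\mu\Pi_y\le(\sigma-1)t/(Cu)<0$, so $\Pi$ is positive on the edge. Since
$\Pi_u<0$, it is positive on all of $\mathcal S$.
\end{proof}

\subsection{Crossing a dent}

An \emph{arc} is a segment of the strip on which $u$ is constant. This constant is
its \emph{level}, and its \emph{width} is its extent in $x$. We order the points of a
level by $x$. An \emph{exterior arc} is an open arc disjoint from $\Omega$.

\begin{lemm}\label{l:chord}
Let $z<z'$ be points of $\partial\Omega$ at the same level $u<1$, and let $\Theta$ be
the width of $[z,z']$. If $\Theta\le w(u)$, then
\[v(z')-v(z)>2\,\Pi(u,1)\,\Theta/w(u).\]
If $[z,z']\subset O$ has width at least $w(u)$ and contains no exterior arc wider than
$w(u)$, then $v(z')-v(z)>2\,\Pi(u,1)$.
\end{lemm}

\begin{proof}
Assume $\Theta\le w(u)$, and join $z$ to $z'$ by the straight chord of the flat metric
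$\dd u^2+u^2\dd x^2$. Its length is $2c$, where $c=u\sin(\Theta/2)\le h_0$. It stays
at radius at least $C=\sqrt{u^2-h_0^2}$, and
\[1-C\le1-C^2=\Lambda^2h_0^2\le\tfrac94(1-u)\le\tfrac94(1-\sigma)k\alpha<k\alpha,\]
so it stays in the strip.

The left-hand side of \eqref{e:short} is a flat metric with polar radius $y/\Lambda$
and polar angle $\Lambda\xi$. In it, the image of the chord has length at most
$2c<2/\Lambda$ and joins two points of radius $1/\Lambda$. So it avoids $y=0$, and
$\Lambda(\xi(z')-\xi(z))\le2\arcsin(\Lambda c)$. Equality would make the image a
straight chord, with equality in \eqref{e:short} along it, and this is impossible.
Hence $v(z')-v(z)>2\gamma(c)$, where
\[\gamma(c)=\arcsin(c/u)-\Lambda^{-1}\arcsin(\Lambda c).\]
We have $\gamma''(c)=c\,[(u^2-c^2)^{-3/2}-\Lambda^2(1-\Lambda^2c^2)^{-3/2}]\le0$,
because $u^2-c^2\ge u^2(1-\Lambda^2c^2)$ and $\Lambda^2u^3>1$. By concavity of $\gamma$
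and of the sine, $\gamma(c)\ge\gamma(h_0)c/h_0\ge\Pi(u,1)\Theta/w(u)$.

For the second statement, cut $[z,z']$ at finitely many points of $\partial\Omega$
into arcs of width at most $w(u)$, and add up.
\end{proof}

\subsection{There are no dents}

\begin{proof}[Proof of Proposition~\ref{p:up}]
We first show that $\partial D\subset\Omega$. Assume the contrary. Then $O$ contains
closed arcs of level $u$ and width $w(u)$ for all $u<1$ close to $1$. Let
$u_*\in[\sigma,1)$ be the least level at which it contains such an arc. No exterior
arc of level $u_*$ is wider than $w(u_*)$, since it could otherwise be pushed to a
lower level. Extending our arc until both ends meet $\Omega$, we get from
Lemma~\ref{l:chord} two points $z_1<z_2$ of $\partial\Omega$ with
$v(z_2)-v(z_1)>2\Pi(u_*,1)$.

For $\delta>0$, define on $\Omega\cap\{u\ge\sigma\}$ the continuous functions
\[f^+=v+\delta x-\Pi(u,y),\qquad f^-=v+\delta x+\Pi(u,y),\]
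with $\Pi=0$ at level $1$; they make sense by \eqref{e:obst}. Call an arc $[a,b]$ of
level $u\ge u_*$ \emph{bad} if $a<b$ are in $\Omega$, if it contains no exterior arc
wider than $w(u)$, and if
\[f^+(a)\ge f^-(b).\]
Let $z_3>z_2$ be a translate of $z_1$ by a multiple of $T$. As $v(z_3)=v(z_1)$, we can
fix $\delta>0$ so small that $[z_2,z_3]$ is bad.

No arc of level close or equal to $1$ is bad. Indeed, along such a level
\eqref{e:short} and \eqref{e:obst} give $v_x\ge1-u/y\ge-\delta/2$ almost everywhere in
$\Omega$. Across each exterior arc of width at most $w(u)$, the function $v$ increases
by Lemma~\ref{l:chord}. Hence $f^+(a)<f^-(b)$.

Below level $1$ we have $f^+<f^-$, so bad arcs cannot shrink to a point. The bad arcs
whose $x$-range lies in that of $[z_2,z_3]$ thus form a nonempty compact set. Choose
one, $[a,b]$, whose level $u<1$ is maximal and whose width is minimal for that level.
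We reach a contradiction in three steps.

\emph{Step 1: every closed arc in $O\cap[a,b]$ has width less than $w(u)$.}
Otherwise, take a maximal one $[z,z']$ of width at least $w(u)$. Its ends are in
$\partial\Omega$, and $f^+(z')>f^-(z)$ by Lemma~\ref{l:chord}. We cannot have both
$f^+(a)<f^-(z)$ and $f^+(z')<f^-(b)$. So one of $[a,z]$ and $[z',b]$ is a narrower bad
arc, which is absurd. By compactness, the statement persists at nearby levels over the
same $x$-range.

\emph{Step 2: the points of $(a,b)$ close to $a$ are interior to $\Omega$.}
We may assume $a\in\partial\Omega$. If some $z\in\partial\Omega\cap(a,b]$ were within
width $w(u)$ of $a$, Lemma~\ref{l:chord} would give $f^+(z)>f^+(a)\ge f^-(b)$. Then
$z\neq b$, and $[z,b]$ would be a narrower bad arc. So there is no such $z$. An
exterior arc starting at $a$ would end at such a point, and the claim follows.

\emph{Step 3: moving to a higher level.}
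Evaluate $\beta$, $C$ and $\dd\Pi$ at $a$. In the metric $\dd u^2+u^2\dd x^2$, draw
the straight line leaving $a$ towards increasing $x$ and $u$, at angle $\beta$ with
the level. Let $z$ be its point at level $u'$, slightly above $u$. If $z\in\Omega$, set
$a'=z$. Otherwise let $a'$ be the first point of $\Omega$ to the right of $z$; for $u'$
close to $u$, both $a$ and $a'$ then lie in $\partial\Omega$. By Step~2, $a'\to a$ as
$u'\to u$.

Let $\varepsilon$ be the length of the segment from $a$ to $a'$, and
$\beta'\in[0,\beta]$ its angle with the level. Writing $\Delta$ for increments from $a$
to $a'$, Lemma~\ref{l:Pi}(1) gives
\[\Delta x-\Pi_u\Delta u=\varepsilon\cos(\beta-\beta')/C+o(\varepsilon).\]
If $a'=z$, then $\beta'=\beta$, while \eqref{e:short} and the Cauchy--Schwarz
inequality give
\[\Delta\xi+\Pi_y\Delta y\le\varepsilon\sqrt{y^{-2}+\Lambda^2\Pi_y^2}+o(\varepsilon)
=\varepsilon/C+o(\varepsilon).\]
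If $a'\ne z$, then $y=1$ at both ends. So $\Delta y=0$ and
$\Delta\xi\le\varepsilon+o(\varepsilon)$, while $\cos(\beta-\beta')/C\ge1/u\ge1$. In
both cases $\Delta f^+\ge\delta\Delta x+o(\varepsilon)$, which is positive for $u'$
close to $u$.

Changing the signs of $x$ and $\xi$ exchanges $f^+$ and $-f^-$. So in the same way we
find $b'\in\Omega$ at level $u'$, slightly to the left of $b$, with $f^-(b')<f^-(b)$.
By Step~1 the arc $[a',b']$ is bad, which contradicts the maximality of $u$.

We have proved that $\partial D\subset\Omega$. The circle $\partial D$ then lies in the
Jordan curve $\partial\Omega$, so the two are equal. Comparing lengths,
\[2\pi\sin_\rho\alpha=2\pi\sigma\sin_\kappa\alpha\le\sigma|\partial B|\le|\partial D|
\le2\pi\sin_\rho\alpha.\]
There is equality throughout. By Rauch's theorem $B$ and $D$ have constant curvatures
$\kappa$ and $\rho$, and $\varphi$ multiplies arc length on $\partial B$ by $\sigma$.
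Being $1$-Lipschitz, $\varphi$ maps each radius of $B$ isometrically onto a radius of
$D$. It is therefore the equidistant map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}(1)]
Assume $\aniso(\varphi)\le\log(1/\sigma)$. By \eqref{e:s}, $s_1/s_2\ge\sigma$ and
$1\le s_2\le1/\sigma<2$. Divide all distances in $M$ by $s_2$. The curvature becomes at
least $\rho s_2^2\ge\rho$ and the injectivity radius stays above $\alpha$, so
Proposition~\ref{p:up} applies. Thus $\varphi$ is equidistant for the new metric, and
in particular $\aniso(\varphi)\ge\log(1/\sigma)$. The image has curvature exactly
$\rho$ in the new metric, so $s_2=1$ unless $\rho=0$.
\end{proof}

\section{Maps from low to high curvature: large discs}\label{s:large}

We now assume $\alpha_*<\alpha<\pi/(2\sqrt\rho)$, and free the notations of
Section~\ref{s:small}. We shall add a fine corrugation to the equidistant map near the
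boundary, as in the constructions of Nash and Kuiper \cite{Nash,Kuiper}. Here it has
to be done in codimension zero and under two-sided bounds. Put
\[k=\cot_\rho\alpha,\quad K=\cot_\kappa\alpha,\quad\nu=K/k=\Gamma\sigma,\quad m=1-\sigma^2.\]
The assumption $\alpha>\alpha_*$ reads $(\nu-1)(\nu-\sigma^2)>4\sigma^2$.

\subsection{The profile}

\begin{lemm}\label{l:profile}
There are smooth $2$-periodic functions $p\ge0$ and $q$ such that $|k+q''|<K$ and such
that the mean value $E$ of
\[P=\tfrac12p'^2-kp-\tfrac1{2m}(p'-q')^2\]
is positive.
\end{lemm}

\begin{proof}
By homogeneity we may take $k=1$ and $K=\nu$. Consider first the even $2$-periodic
functions defined on $[0,1]$ by $p(0)=q(0)=0$ and
\[q'(s)=\min\{(\nu-1)s,\ (\nu+1)(1-s)\},\qquad p'(s)=\sigma^{-2}\big(q'(s)-m(1-s)\big)_+.\]
Then $p\ge0$ and $1+q''=\pm\nu$. Using $\int_0^1p=\int_0^1(1-s)p'$, we find
\[2mE=\int_0^1\Big[\sigma^{-2}\big(q'-m(1-s)\big)_+^2-q'^2\Big]\dd s.\]
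The graph of $q'$ is a triangle of base $1$ and height $(\nu+1)(\nu-1)/(2\nu)$. The
graph of $(q'-m(1-s))_+$ is a triangle of base $(\nu-1)/(\nu-\sigma^2)$ and height
$(\nu+\sigma^2)(\nu-1)/(2\nu)$. Therefore
\[E=\frac{(\nu-1)^2\,\big[(\nu-1)(\nu-\sigma^2)-4\sigma^2\big]}{24\,\nu\sigma^2(\nu-\sigma^2)}>0.\]
It remains to mollify $p$ and $q$, and to multiply $q$ by a constant slightly less
than $1$.
\end{proof}

Fix $\eta>0$ with $|k+q''|\le K-\eta$; as $q''$ vanishes somewhere, $k\le K-\eta$ too.
Let $V$ be a periodic function with $V'=E-P$.

\subsection{The corrugated map}

\begin{proof}[Proof of Theorem~\ref{t:up}(2)]
In both model spaces we use as coordinates the polar angle multiplied by
$\sin_\rho\alpha$, and $\alpha$ minus the radius. Call them $(x,y)$ in $X_\kappa$ and
$(\xi,z)$ in $X_\rho$. The metrics are
\[\dd y^2+\sigma^{-2}b(y)^2\dd x^2\qquad\text{and}\qquad\dd z^2+a(z)^2\dd\xi^2,\]
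where
\[b(y)=\frac{\sin_\kappa(\alpha-y)}{\sin_\kappa\alpha}=1-Ky+O(y^2),\qquad
a(z)=\frac{\sin_\rho(\alpha-z)}{\sin_\rho\alpha}=1-kz+O(z^2).\]

We shall choose a large constant $D$, then a small $\varepsilon>0$, and last a small
$\lambda$ such that $\pi\sin_\rho\alpha/\lambda$ is an integer. To control ambient
distances we attach a collar to the source. Let $\hat B$ be the disc
$\{y\ge-\varepsilon/2\}$ with the metric $\dd y^2+\sigma^{-2}b(|y|)^2\dd x^2$. The
folding map $(x,y)\mapsto(x,|y|)$ from $\hat B$ to $B_\kappa(\alpha)$ preserves
lengths.

Let $\chi$ be smooth and nonincreasing, equal to $1$ for $y\le\varepsilon/2$ and to
$0$ for $y\ge\varepsilon$, with $|y\chi'|\le3$. Let $\omega$ be smooth, with
$-1\le\omega'\le0$, $\omega'=-1$ for $y\le\varepsilon$, and $\omega=0$ for
$y\ge2\varepsilon$. Define $F:\hat B\to X_\rho$ by
\[\xi=x+\chi(y)\,(\lambda^3V-\lambda y\,q'),\qquad
z=y+\lambda^2\big(\chi(y)\,p+D\omega(y)\big),\]
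where $p,q,V$ and their derivatives are evaluated at $x/\lambda$. We have
\begin{align*}
\xi_x&=1+\chi(\lambda^2V'-yq''),&\xi_y&=-\lambda(\chi+y\chi')q'+\lambda^3\chi'V,\\
z_x&=\lambda\chi p',&z_y&=1+\lambda^2(\chi'p+D\omega').
\end{align*}
In coordinates, $F$ is the identity for $y\ge2\varepsilon$ and is $C^1$-close to it
elsewhere, so it is an embedding. Its image contains the disc $\{z\ge0\}$, and it maps
$\{y\ge0\}$ into this disc. In the orthonormal frame along $\partial_x,\partial_y$, the
pulled-back metric has matrix $G$, with
\[G_{11}=\sigma^2\,\frac{a^2\xi_x^2+z_x^2}{b^2},\quad
G_{12}=\sigma\,\frac{a^2\xi_x\xi_y+z_xz_y}{b},\quad G_{22}=a^2\xi_y^2+z_y^2,\]
where $a=a(z)$ and $b=b(|y|)$.

\emph{Upper bound: $G\le I$ for $y\ge0$.}
For $y\ge\varepsilon$ the map is azimuthal with $0<z_y\le1$ and $z\ge y$, and the bound
is clear. For $0\le y\le\varepsilon$ we have $0<z_y\le1-D\lambda^2$. Once $\varepsilon$
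and $\lambda$ are small, we also have
\[G_{11}\le1-m/2,\qquad|G_{12}|\le C_0\lambda,\qquad a^2\xi_y^2\le C_0\lambda^2,\]
with a constant $C_0$ that does not depend on $D$ or $\varepsilon$. The choice
$D=C_0+2C_0^2/m$ then gives $(1-G_{11})(1-G_{22})\ge G_{12}^2$, as required.

\emph{Lower bound: $G\ge\sigma'^2I$ on $\hat B$, where $\sigma'^2=\sigma^2(1+E\lambda^2)$.}
For $y\ge\varepsilon/2$, the matrix $G$ is, up to an error tending uniformly to $0$ with
$\lambda$, diagonal with entries
\[\sigma^2\big(a(y)/b(y)\big)^2(1-\chi yq'')^2\qquad\text{and}\qquad1.\]
For $y\le\varepsilon$ the first entry is $\sigma^2(1+2(K-k-\chi q'')y+O(y^2))$, which is
at least $\sigma^2(1+\eta y)$ if $\varepsilon$ is small. For $y\ge\varepsilon$ it is at
least $\sigma^2(a(\varepsilon)/b(\varepsilon))^2>\sigma^2$. So the bound holds in this
region for small $\lambda$.

For $|y|\le\varepsilon/2$ we have $\chi=1$. Write
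$\mathcal R=O(y^2+\lambda^2|y|+\lambda^4)$, with implied constants independent of
$\varepsilon$ and $\lambda$. Then
\begin{align*}
G_{11}/\sigma^2&=1+2\big(K|y|-(k+q'')y\big)
+2\lambda^2\big(V'+\tfrac12p'^2-kp-kD\omega\big)+\mathcal R,\\
G_{12}/\sigma&=\lambda(p'-q')+O(\lambda|y|+\lambda^3),\\
G_{22}-\sigma'^2&=m+O(\lambda^2).
\end{align*}
Since $V'+P=E$ and $\omega\le3\varepsilon$, it follows that
\[\frac1{\sigma^2}\Big(G_{11}-\sigma'^2-\frac{G_{12}^2}{G_{22}-\sigma'^2}\Big)
\ge2\eta|y|+\lambda^2(E-6kD\varepsilon)+\mathcal R.\]
The right-hand side is positive when $\varepsilon$, and then $\lambda$, are small
enough. This proves the lower bound.

Let $\varphi$ be the restriction of $F$ to $B_\kappa(\alpha)=\{y\ge0\}$. This disc is
convex, so $\varphi$ is $1$-Lipschitz. It is equidistant near the centre, so
$\sigma_1\le\sigma_2=1$. On the other hand, $F^{-1}$ followed by the folding map is a
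left inverse of $\varphi$. It is defined on the convex disc $\{z\ge0\}$ and multiplies
lengths by at most $1/\sigma'$, so it is $(1/\sigma')$-Lipschitz. Hence
$\sigma_1\ge\sigma'>\sigma$, and $\aniso(\varphi)<\log(1/\sigma)$.
\end{proof}

\end{document}
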